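\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\MH}{\mathcal{M}_{\mathcal{H}}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\Tr}{\mathrm{Tr}_{\partial\Omega}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}

\title[A short proof of the $\lambda$-approximation theorem]{A short proof of the $\lambda$-approximation theorem for $BV$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

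\begin{document}

\begin{abstract}
We give a short proof of the $\lambda$-approximation theorem of Comi and Leonardi. It states that a $BV$ function can be approximated by smooth functions with the same boundary trace, strictly and in area, in such a way that the pointwise limit is $\Hn$-almost everywhere any prescribed Borel convex combination of the one-sided limits. Our approximations are given by a single formula: a mollification whose centre is displaced along a smooth vector field, and whose radius is chosen after the field. No covering, gluing or truncation is needed. We also recover the main applications of the theorem, to $\lambda$-pairings and to measures satisfying a perimeter bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many variational problems with linear growth require integrating a function $u\in BV(\Omega)$ against a measure which may charge its jump set $J_u$. One must then choose a value between the one-sided limits $u^-$ and $u^+$. A Borel function $\lambda:\Omega\to[0,1]$ encodes this choice through the representative
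\[
u^\lambda=\lambda u^++(1-\lambda)u^-.
\]
The case $\lambda\equiv\frac12$ gives the precise representative $u^*$, which is used in the study of measures in the dual of $BV$ \cite{PT}. A general $\lambda$ appears in the pairings of Crasta, De Cicco and Malusa \cite{CDM}, which extend the one of Anzellotti \cite{Anz}.

To pass from smooth functions to $BV$ functions in these problems, one needs approximations which detect the chosen representative. The classical theorem of Anzellotti and Giaquinta \cite{AG} provides strict convergence, but the underlying symmetric mollifications select $u^*$. Approximations from one side were obtained in \cite[Theorem 3.3]{CDLP}, and recovery sequences adapted to a signed measure are constructed in \cite{FS}. In the opposite direction, Lahti \cite{Lahti} proved that strict convergence forces the pointwise limits of a subsequence to lie between $u^-$ and $u^+$, $\Hn$-almost everywhere.

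Comi and Leonardi \cite[Theorem 3.2]{CL} showed that every Borel choice in this range is attained. For any open set $\Omega\subset\R^n$, any $u\in BV(\Omega)$ and any $\lambda$, there are smooth functions converging to $u$ strictly and in area, and to $u^\lambda$ at $\Hn$-almost every point, with control of the supremum norm and of the trace. Their proof starts from a refined Anzellotti--Giaquinta sequence and replaces it, in small balls centred on $J_u$, by a translate in the normal direction. The errors due to the cut-off functions are estimated through the Poincar\'e inequality and the behaviour of $|Du|$ on thin annuli. The local pieces are then assembled by the theorems of Lusin, Egorov and Vitali--Besicovitch, followed by diagonal and truncation arguments.

In this paper we prove the same theorem, with the constant $1$ in the $L^\infty$ bound (Theorem \ref{thm:main}), by setting
\begin{equation}\label{eq:intro}
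u^\lambda_k(x)=\int_{B_1}u\big(x+r_k(x)(z+V_k(x))\big)\,\rho(z)\,dz.
\end{equation}
Here $\rho$ is a mollifier, $V_k$ is a smooth vector field and $r_k$ is a small smooth radius vanishing outside $\Omega$. The two parameters have separate tasks. The limit of \eqref{eq:intro} at a jump point depends only on the normal component of $V_k$ at that point, so it suffices that $V_k$ converge $|Du|$-almost everywhere to a suitable Borel field. The derivatives of $V_k$ may blow up, but they occur multiplied by $r_k$, which is chosen afterwards. Hence \eqref{eq:intro} is an average of compositions of $u$ with maps which are $C^1$-close to the identity and fix $\partial\Omega$, and all the estimates follow from a change of variables.

The idea of reaching $u^\lambda$ by a normal shift comparable to the mollification radius is taken from \cite{CL}. Averaging over maps close to the identity goes back to de Rham \cite{dR}. Mollifiers with variable radius are due to Burenkov \cite{Bur}; we use them in the form studied in \cite{HPR}, see also \cite{Licht}. Mollifiers shifted along a smooth field transversal to $\partial\Omega$ are used in \cite{EG}. Our contribution is to perform all the shifts at once, through one smooth field fixed before the radius. The proof consists of Lemma \ref{lem:R} and Theorem \ref{thm:main}. It relies only on the textbook facts listed in Section \ref{sec:BV}, and does not use the Anzellotti--Giaquinta theorem.

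The rest of the paper derives the principal consequences obtained in \cite{CL}. We first treat the approximation of $\lambda$-pairings and their bound in terms of the area (Theorem \ref{thm:pairing}). Then we show that, on a bounded Lipschitz domain, a measure $\mu$ satisfies a perimeter bound with constant $L$ if and only if $\mu=\dive F$ with $\|F\|_{L^\infty}\le L$, and that in this case
\[
\left|\int_\Omega u^\lambda\,d\mu\right|\le L\left(|Du|(\Omega)+\int_{\partial\Omega}|\Tr(u)|\,d\Hn\right)
\]
whenever the left-hand side is defined (Theorem \ref{thm:PB}).

\section{Preliminaries}

Everywhere $\Omega\subset\R^n$ is an open set, with $n\ge1$. We write $B_s(x)$ for open balls, $B_s=B_s(0)$, and $\|\cdot\|$ for the operator norm of a matrix. The space of finite signed Radon measures on $\Omega$ is $\Mm(\Omega)$, and $\MH(\Omega)$ consists of those $\mu\in\Mm(\Omega)$ with $|\mu|\ll\Hn$. We fix a radial function $\rho\in C^\infty(\R^n)$ with integral $1$, positive in $B_1$ and zero elsewhere, and we put $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$.

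\subsection{Functions of bounded variation}\label{sec:BV}

Let $u\in BV(\Omega)$. We call $\Omega_u$ the set of points $x\in\Omega$ for which there are real numbers $u^-(x)\le u^+(x)$ and a unit vector $\nu_u(x)$ such that
\begin{equation}\label{eq:blowup}
\lim_{s\to0^+}\int_{B_2}|u(x+sy)-u_x(y)|\,dy=0,
\qquad
u_x(y):=\begin{cases}u^+(x)&\text{if }y\cdot\nu_u(x)>0,\\ u^-(x)&\text{otherwise.}\end{cases}
\end{equation}
The jump set is $J_u=\{x\in\Omega_u:u^-(x)<u^+(x)\}$. The other points of $\Omega_u$ are the Lebesgue points of $u$, where we set $\nu_u=e_1$. These sets and functions are Borel, and by the Federer--Vol'pert theorem
\begin{equation}\label{eq:FV}
\Hn(\Omega\setminus\Omega_u)=0,\qquad |Du|(E)=\int_E(u^+-u^-)\,d\Hn\quad\text{for Borel sets }E\subset J_u;
\end{equation}
see \cite[Sections 3.6 and 3.7]{AFP}. In particular, a $|Du|$-negligible subset of $J_u$ is $\Hn$-negligible. The representatives $u^\lambda=\lambda u^++(1-\lambda)u^-$ and $u^*=\frac12(u^++u^-)$ are defined on $\Omega_u$.

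In order to treat total variation and area together, for $\theta\in\{0,1\}$ we denote by $\A_\theta(u;\cdot)$ the total variation of the $\R^{n+1}$-valued measure $(\theta\Ln,Du)$. Thus
\[
\A_0(u;\cdot)=|Du|,\qquad \A_1(u;\cdot)=\sqrt{1+|Du|^2},
\]
and $\A_\theta(u;U)=\int_U|(\theta,\nabla u)|\,dx$ if $u$ is smooth. For open $U$, the functional $\A_\theta(\cdot\,;U)$ is lower semicontinuous in $L^1(U)$, being a supremum of continuous affine functionals. Since $(\theta,\nabla(\rho_\delta*u))$ is the convolution of $(\theta\Ln,Du)$ with $\rho_\delta$, we also have \cite[Theorem 2.2]{AFP}
\begin{equation}\label{eq:moll}
\A_\theta(\rho_\delta*u;U)\le\A_\theta(u;U')\qquad\text{for open sets with }U+B_\delta\subset U'\subset\Omega.
\end{equation}
We say that $u_k\to u$ \emph{strictly} if $u_k\to u$ in $L^1(\Omega)$ and $|Du_k|(\Omega)\to|Du|(\Omega)$.

If $\Omega$ has bounded Lipschitz boundary, then for $\Hn$-a.e.\ $x\in\partial\Omega$ the trace $\Tr(u)(x)$ is the unique number $t$ such that
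\begin{equation}\label{eq:trace}
\lim_{s\to0^+}s^{-n}\int_{\Omega\cap B_s(x)}|u-t|\,dy=0.
\end{equation}
The trace is a bounded operator from $BV(\Omega)$ to $L^1(\partial\Omega;\Hn)$, and the extension $\hat u$ of $u$ by zero satisfies
\begin{equation}\label{eq:ext}
|D\hat u|(\R^n)=|Du|(\Omega)+\int_{\partial\Omega}|\Tr(u)|\,d\Hn;
\end{equation}
see \cite[Theorem 3.87 and Corollary 3.89]{AFP}.

\subsection{Divergence-measure fields and $\lambda$-pairings}

This subsection and the next are needed only for the applications. The space $\DM^\infty(\Omega)$ consists of the fields $F\in L^\infty(\Omega;\R^n)$ with $\dive F\in\Mm(\Omega)$. For such fields $\dive F\in\MH(\Omega)$, see \cite{CF} and \cite[Theorem 3.2]{Sil}. If $u\in BV(\Omega)$ and $u^\lambda\in L^1(\Omega;|\dive F|)$, the $\lambda$-pairing of \cite{CDM} is the distribution
\[
(F,Du)_\lambda=\dive(uF)-u^\lambda\dive F.
\]
If $\Omega$ is bounded with Lipschitz boundary, Anzellotti's Gauss--Green formula \cite[Section 1]{Anz} gives
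\begin{equation}\label{eq:Anz}
\left|\int_\Omega v\,d\dive F+\int_\Omega F\cdot\nabla v\,dx\right|\le\|F\|_{L^\infty(\Omega;\R^n)}\int_{\partial\Omega}|\Tr(v)|\,d\Hn
\end{equation}
for all bounded continuous $v\in W^{1,1}(\Omega)$. For $n=1$ this is the usual integration by parts.

\subsection{Measures in the dual of $BV$}

We adopt the terminology of \cite{CL}. For $\mu\in\MH(\Omega)$, we write $\mu\in BV(\Omega)^*$ if there is $C>0$ with
\[
\left|\int_\Omega u^*\,d\mu\right|\le C\|u\|_{BV(\Omega)}\qquad\text{for all }u\in BV(\Omega)\cap L^\infty(\Omega).
\]
By the Hahn--Banach theorem, this means that the integral extends to a bounded linear functional on $BV(\Omega)$. We call $\mu$ \emph{admissible} if $|\mu|\in BV(\Omega)^*$. Finally, for $L>0$, the class $\PB_L(\Omega)$ consists of the measures $\mu\in\Mm(\Omega)$ such that
\[
|\mu(E^1\cap\Omega)|\le L\,P(E)\qquad\text{for all measurable }E\subset\Omega,
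\]
where $E^1$ is the set of points of density one for $E$, and $P(E)$ is the perimeter in $\R^n$. The union of these classes is $\PB(\Omega)$.

\section{$\lambda$-approximation}

We begin with the estimates for a mollifier with variable centre and radius. The representative $u^\lambda$ plays no role at this stage.

\begin{lemma}\label{lem:R}
Let $\eta\in(0,\frac12]$, let $r\in C^\infty(\R^n)$ be positive in $\Omega$ and zero elsewhere, and let $V\in C^\infty_c(\Omega;\R^n)$, extended by zero. Assume that
\begin{equation}\label{eq:small}
|V|\le1\quad\text{and}\quad 2r+2|\nabla r|+r\|\nabla V\|\le\eta\qquad\text{in }\R^n.
\end{equation}
For $|z|\le1$ set $\Phi_z(x)=x+r(x)(z+V(x))$. Then $\Phi_z(\Omega)\subset\Omega$, and for every $u\in BV(\Omega)$ the function
\[
Ru(x)=\int_{B_1}u(\Phi_z(x))\,\rho(z)\,dz,\qquad x\in\Omega,
\]
belongs to $C^\infty(\Omega)\cap BV(\Omega)$ and has the following properties:
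\begin{enumerate}[\rm(i)]
\item $\|Ru\|_{L^\infty(\Omega)}\le\|u\|_{L^\infty(\Omega)}$ and $\|Ru\|_{L^1(\Omega)}\le(1-\eta)^{-n}\|u\|_{L^1(\Omega)}$;
\item if $U,U'\subset\Omega$ are open and $\Phi_z(U)\subset U'$ for all $|z|\le1$, then
\[
\A_\theta(Ru;U)\le\frac{1+\eta}{(1-\eta)^n}\,\A_\theta(u;U')\qquad\text{for }\theta\in\{0,1\};
\]
\item if \eqref{eq:trace} holds for $u$, for some $x\in\partial\Omega$ and $t\in\R$, then it holds for $Ru$ with the same $x$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:small}, the matrix $\nabla\Phi_z-I=(z+V)\otimes\nabla r+r\nabla V$ has norm at most $\eta$ on $\R^n$. Hence $\Phi_z$ is injective and $(1+\eta)$-Lipschitz, and $|\det\nabla\Phi_z|\ge(1-\eta)^n$. Since $\Phi_z$ fixes every point outside $\Omega$, injectivity gives $\Phi_z(\Omega)\subset\Omega$. By Tonelli's theorem and the change of variables $y=\Phi_z(x)$, for Borel sets $E,E'\subset\Omega$ and any Borel function $w$ on $E'$ we have
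\begin{equation}\label{eq:cov}
\int_E R|w|\,dx\le(1-\eta)^{-n}\int_{E'}|w|\,dy\qquad\text{if }\Phi_z(E)\subset E'\text{ for all }|z|\le1.
\end{equation}
As $\rho$ is a probability density, (i) follows. Changing variables in $z$ instead, we find
\[
Ru(x)=\frac1{r(x)^n}\int_\Omega u(y)\,\rho\left(\frac{y-x}{r(x)}-V(x)\right)dy,
\]
and differentiation under the integral sign shows that $Ru\in C^\infty(\Omega)$.

To prove (ii), fix an open set $G\Subset U$. The set $\{\Phi_z(x):x\in\overline G,\ |z|\le1\}$ is a compact subset of $U'$, so it is contained in an open set $G'\Subset U'$. For small $\delta$ we have $G'+B_\delta\subset U'$, and $v_\delta=\rho_\delta*u$ is smooth in $G'$. By the chain rule, for $x\in G$,
\[
\big(\theta,\nabla Rv_\delta(x)\big)=\int_{B_1}\Big(\theta,\ \nabla\Phi_z(x)^{T}\,\nabla v_\delta(\Phi_z(x))\Big)\rho(z)\,dz.
\]
Therefore $|(\theta,\nabla Rv_\delta)|\le(1+\eta)R|(\theta,\nabla v_\delta)|$ in $G$. Integrating, and using \eqref{eq:cov} and \eqref{eq:moll}, we get
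\[
\A_\theta(Rv_\delta;G)\le\frac{1+\eta}{(1-\eta)^n}\,\A_\theta(v_\delta;G')\le\frac{1+\eta}{(1-\eta)^n}\,\A_\theta(u;U').
\]
As $\delta\to0$ we have $v_\delta\to u$ in $L^1(G')$, hence $Rv_\delta\to Ru$ in $L^1(G)$ by \eqref{eq:cov}. Lower semicontinuity gives the same bound for $\A_\theta(Ru;G)$, and (ii) follows by letting $G\uparrow U$. The case $\theta=0$, $U=U'=\Omega$ shows that $Ru\in BV(\Omega)$.

Finally, if $x\in\partial\Omega$, then $\Phi_z(x)=x$, so that $\Phi_z$ maps $\Omega\cap B_s(x)$ into $\Omega\cap B_{2s}(x)$. Since $|Ru-t|\le R|u-t|$, inequality \eqref{eq:cov} yields
\[
\int_{\Omega\cap B_s(x)}|Ru-t|\,dy\le2^n\int_{\Omega\cap B_{2s}(x)}|u-t|\,dy,
\]
which proves (iii).
\end{proof}

We can now prove \cite[Theorem 3.2]{CL}. There, point (4) is stated with the factor $1+\frac1k$.

\begin{theorem}[$\lambda$-approximation]\label{thm:main}
Let $\Omega\subset\R^n$ be open, $u\in BV(\Omega)$, and $\lambda:\Omega\to[0,1]$ Borel. There are functions $u^\lambda_k\in C^\infty(\Omega)\cap BV(\Omega)$, $k\ge1$, such that:
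\begin{enumerate}[\rm(1)]
\item $u^\lambda_k\to u$ strictly;
\item $u^\lambda_k\to u^\lambda$ pointwise $\Hn$-a.e.\ in $\Omega$;
\item $\sqrt{1+|Du^\lambda_k|^2}(\Omega)\to\sqrt{1+|Du|^2}(\Omega)$;
\item $\|u^\lambda_k\|_{L^\infty(\Omega)}\le\|u\|_{L^\infty(\Omega)}$ for every $k$;
\item when $\Omega$ has bounded Lipschitz boundary, $\Tr(u^\lambda_k)=\Tr(u)$ $\Hn$-a.e.\ on $\partial\Omega$ for every $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step one: choice of the shift and of the radius.}
The function
\[
h(t)=\int_{\{z_1>-t\}}\rho(z)\,dz
\]
is an increasing homeomorphism of $[-1,1]$ onto $[0,1]$. Since $\rho$ is radial,
\begin{equation}\label{eq:half}
\int_{\{y\cdot\nu>0\}}\rho(y-\xi)\,dy=h(\xi\cdot\nu)\qquad\text{whenever }|\nu|=1,\ |\xi|\le1.
\end{equation}
Define $W=h^{-1}(\lambda)\,\nu_u$ on $J_u$ and $W=0$ elsewhere. This is a Borel field with $|W|\le1$, so there are $V_k\in C_c^\infty(\Omega;\R^n)$ with
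\begin{equation}\label{eq:Vk}
|V_k|\le1,\qquad V_k\to W\quad|Du|\text{-a.e.\ in }\Omega.
\end{equation}
Indeed, it suffices to approximate $W$ in $L^1(|Du|)$ by continuous fields with compact support, project their values onto $\overline{B_1}$, mollify, and pass to a subsequence.

Next, following Whitney \cite{Whi}, take nonnegative functions $\varphi_j\in C^\infty_c(\Omega)$ such that the sets $\{\varphi_j>0\}$ cover $\Omega$, and put
\[
g=\sum_{j\ge1}\frac{2^{-j}\varphi_j}{1+\|\varphi_j\|_{C^j}}.
\]
Then $g\in C^\infty(\R^n)$ is positive in $\Omega$ and zero elsewhere, and $g$ and $\nabla g$ are bounded. With $V_k$ already fixed, we choose $\eps_k>0$ so small that \eqref{eq:small} holds for $V=V_k$, $r=r_k:=\eps_kg$ and $\eta=\eta_k:=\frac1{k+1}$. Let $u^\lambda_k$ be the corresponding function $Ru$. By Lemma \ref{lem:R}, it belongs to $C^\infty(\Omega)\cap BV(\Omega)$ and satisfies (4) and (5).

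\medskip
\textit{Step two: pointwise convergence.}
Fix $x\in\Omega_u$. Since $0<r_k(x)\le\eta_k\to0$, for large $k$ we can write
\[
u^\lambda_k(x)=\int_{B_2}u(x+r_k(x)y)\,\rho(y-V_k(x))\,dy.
\]
As $\rho$ is bounded, \eqref{eq:blowup} allows us to replace $u(x+r_k(x)y)$ by $u_x(y)$, with an error tending to zero. By \eqref{eq:half}, this gives
\[
u^\lambda_k(x)=u^-(x)+\big(u^+(x)-u^-(x)\big)\,h\big(V_k(x)\cdot\nu_u(x)\big)+o(1).
\]
If $x\notin J_u$, the middle term vanishes and $u^\lambda_k(x)\to u^-(x)=u^\lambda(x)$. For $\Hn$-a.e.\ $x\in J_u$, by \eqref{eq:Vk} and \eqref{eq:FV}, we have
\[
h\big(V_k(x)\cdot\nu_u(x)\big)\to h\big(W(x)\cdot\nu_u(x)\big)=\lambda(x),
\]
and again $u^\lambda_k(x)\to u^\lambda(x)$. Since $\Hn(\Omega\setminus\Omega_u)=0$, this proves (2).

\medskip
\textit{Step three: strict convergence and convergence in area.}
By (2), $u^\lambda_k\to u$ $\Ln$-a.e., and $\limsup_k\|u^\lambda_k\|_{L^1(\Omega)}\le\|u\|_{L^1(\Omega)}$ by Lemma \ref{lem:R}(i). Fatou's lemma, applied to $|u^\lambda_k|+|u|-|u^\lambda_k-u|\ge0$, then gives $u^\lambda_k\to u$ in $L^1(\Omega)$. By lower semicontinuity and Lemma \ref{lem:R}(ii) with $U=U'=\Omega$,
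\[
\A_\theta(u;\Omega)\le\liminf_{k\to\infty}\A_\theta(u^\lambda_k;\Omega)\le\limsup_{k\to\infty}\A_\theta(u^\lambda_k;\Omega)\le\A_\theta(u;\Omega).
\]
For $\theta=0$ this completes (1), and for $\theta=1$ it is (3).
\end{proof}

\begin{remark}
For $\lambda\equiv\frac12$ we have $W=0$ and we may take $V_k=0$. Thus the refinement of the Anzellotti--Giaquinta theorem from which the proof in \cite{CL} starts is here a special case.
\end{remark}

For the applications we record two further properties of this sequence. We use the smooth truncations $T_j(t)=j\tanh(t/j)$, which are $1$-Lipschitz and satisfy $|T_j(t)|\le\min\{|t|,j\}$ and $T_j(t)\to t$.

\begin{corollary}\label{cor}
Let $(u^\lambda_k)$ be the sequence constructed above.
\begin{enumerate}[\rm(1)]
\item For $\theta\in\{0,1\}$ and $\varphi\in C_c(\Omega)$ we have $\int_\Omega\varphi\,|(\theta,\nabla u^\lambda_k)|\,dx\to\int_\Omega\varphi\,d\A_\theta(u;\cdot)$.
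\item If $\mu\in\MH(\Omega)$ and $u^\lambda\in L^1(\Omega;|\mu|)$, there are indices $k_j\to\infty$ such that the bounded smooth functions $v_j=T_j(u^\lambda_{k_j})$ converge to $u$ strictly and to $u^\lambda$ in $L^1(\Omega;|\mu|)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $K\subset U\Subset U'\subset\Omega$, with $K$ compact and $U,U'$ open. At stage $k$, the maps $\Phi_z$ move points by at most $\eta_k$, so Lemma \ref{lem:R}(ii) applies to $U,U'$ for large $k$. Taking the infimum over $U'$, we obtain $\limsup_k\A_\theta(u^\lambda_k;K)\le\A_\theta(u;K)$. Together with lower semicontinuity on open sets, this is the standard criterion for the weak convergence in (1).

By dominated convergence in $L^1(\Omega;|\mu|)$, we have $T_j(u^\lambda_k)\to T_j(u^\lambda)$ as $k\to\infty$, and $T_j(u^\lambda)\to u^\lambda$ as $j\to\infty$. Hence we can choose $k_j\ge j$ so that $v_j\to u^\lambda$ in this space. Moreover,
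\[
|v_j-u|\le|u^\lambda_{k_j}-u|+|T_j(u)-u|\qquad\text{and}\qquad|\nabla v_j|\le|\nabla u^\lambda_{k_j}|.
\]
The first inequality gives $v_j\to u$ in $L^1(\Omega)$. The second, with lower semicontinuity, gives strict convergence.
\end{proof}

We end the section with \cite[Theorem 3.4]{CL}, together with the total variation bound of \cite{CDM}.

\begin{theorem}\label{thm:pairing}
Let $F\in\DM^\infty(\Omega)$, $u\in BV(\Omega)$ and $\lambda:\Omega\to[0,1]$ Borel, with $u^\lambda\in L^1(\Omega;|\dive F|)$. Then $(F,Du)_\lambda\in\Mm(\Omega)$, and there are bounded functions $v_j\in C^\infty(\Omega)\cap BV(\Omega)$ converging strictly to $u$ with $(F\cdot\nabla v_j)\Ln\weakto(F,Du)_\lambda$. If $u$ is bounded, one can take $v_j=u^\lambda_j$. Moreover, for every $a\ge\|F\|_{L^\infty(\Omega;\R^n)}$,
\[
|(F,Du)_\lambda|\le a|Du|\qquad\text{and}\qquad|(F,Du)_\lambda|\le a\sqrt{1+|Du|^2}-\sqrt{a^2-|F|^2}\,\Ln.
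\]
\end{theorem}

\begin{proof}
Take $v_j$ from Corollary \ref{cor}(2) with $\mu=\dive F$. If $u$ is bounded, take instead $k_j=j$ and $v_j=u^\lambda_j$, which has the same convergence properties by dominated convergence. For $\varphi\in C^\infty_c(\Omega)$,
\[
\int_\Omega\varphi\,F\cdot\nabla v_j\,dx=-\int_\Omega v_j\,F\cdot\nabla\varphi\,dx-\int_\Omega\varphi\,v_j\,d\dive F\longrightarrow\langle(F,Du)_\lambda,\varphi\rangle.
\]
Since $(F\cdot\nabla v_j)$ is bounded in $L^1(\Omega)$, the limit is a finite measure and the convergence holds in the sense of measures. By the Cauchy--Schwarz inequality,
\[
|F\cdot\nabla v_j|\le a|\nabla u^\lambda_{k_j}|\qquad\text{and}\qquad|F\cdot\nabla v_j|+\sqrt{a^2-|F|^2}\le a\,|(1,\nabla u^\lambda_{k_j})|.
\]
Multiplying by $|\varphi|$, integrating and applying Corollary \ref{cor}(1), we obtain the two bounds.
\end{proof}

\section{Perimeter bounds and admissible measures}

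We first recover the summability of all representatives with respect to an admissible measure \cite[Lemma 4.7]{CL}.

\begin{lemma}\label{lem:adm}
If $\mu\in\MH(\Omega)$ is admissible, there is $C>0$ such that $\int_\Omega|u^\lambda|\,d|\mu|\le C\|u\|_{BV(\Omega)}$ for all $u\in BV(\Omega)$ and all Borel $\lambda:\Omega\to[0,1]$.
\end{lemma}

\begin{proof}
Testing the condition $|\mu|\in BV(\Omega)^*$ with the bounded continuous function $T_j(|u^\lambda_k|)$, we get
\[
\int_\Omega T_j(|u^\lambda_k|)\,d|\mu|\le C\|u^\lambda_k\|_{BV(\Omega)}.
\]
We apply Fatou's lemma, first as $j\to\infty$ and then as $k\to\infty$, and conclude by Theorem \ref{thm:main}.
\end{proof}

The next statement contains the characterization of $\PB(\Omega)$ on Lipschitz domains given in \cite{CL}, as well as \cite[Proposition 4.19 and Lemma 4.21]{CL}. The construction of $F$ is the usual duality argument, as in \cite{PT}, and it does not require admissibility. Related characterizations with sharp constants are given in \cite[Section 4]{FS}.

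\begin{theorem}\label{thm:PB}
Let $\Omega$ be bounded with Lipschitz boundary, $\mu\in\Mm(\Omega)$ and $L>0$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\mu\in\PB_L(\Omega)$;
\item $|\mu(U)|\le L\,P(U)$ for every smooth open set $U\Subset\Omega$;
\item $\mu=\dive F$ for some $F\in\DM^\infty(\Omega)$ with $\|F\|_{L^\infty(\Omega;\R^n)}\le L$;
\item $\mu\in\MH(\Omega)$, and
\begin{equation}\label{eq:PB}
\left|\int_\Omega u^\lambda\,d\mu\right|\le L\left(|Du|(\Omega)+\int_{\partial\Omega}|\Tr(u)|\,d\Hn\right)
\end{equation}
for all $u\in BV(\Omega)$ and all Borel $\lambda:\Omega\to[0,1]$ with $u^\lambda\in L^1(\Omega;|\mu|)$.
\end{enumerate}
If these conditions hold and $\mu$ is admissible, then \eqref{eq:PB} is valid for all $u$ and $\lambda$. Furthermore, $\mu\in\PB(\Omega)$ if and only if $\mu\in BV(\Omega)^*$.
\end{theorem}

\begin{proof}
Since $U^1=U$ for smooth open sets, (a) implies (b).

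Assume (b) and let $\varphi\in C^\infty_c(\Omega)$. By Sard's theorem, $\{\varphi>t\}$ and $\{\varphi<-t\}$ are smooth open sets compactly contained in $\Omega$ for a.e.\ $t>0$. The coarea formula then gives
\begin{equation}\label{eq:test}
\left|\int_\Omega\varphi\,d\mu\right|=\left|\int_0^\infty\big(\mu(\{\varphi>t\})-\mu(\{\varphi<-t\})\big)\,dt\right|\le L\int_\Omega|\nabla\varphi|\,dx.
\end{equation}
By the Hahn--Banach theorem, the functional $\nabla\varphi\mapsto-\int_\Omega\varphi\,d\mu$ extends to $L^1(\Omega;\R^n)$ with norm at most $L$. The field $F$ representing the extension satisfies (c).

Assume (c). Then $\mu\in\MH(\Omega)$. Given $u$ and $\lambda$ as in (d), take $v_j$ from Corollary \ref{cor}(2). Since $T_j$ is Lipschitz, \eqref{eq:trace} and Theorem \ref{thm:main}(5) give $\Tr(v_j)=T_j(\Tr(u))$. Hence, by \eqref{eq:Anz},
\[
\left|\int_\Omega v_j\,d\mu\right|\le L\left(\int_\Omega|\nabla v_j|\,dx+\int_{\partial\Omega}|\Tr(u)|\,d\Hn\right),
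\]
and \eqref{eq:PB} follows as $j\to\infty$.

Assume (d) and let $E\subset\Omega$ have finite perimeter. Take $u=\chi_E$ and $\lambda\equiv0$. The values $u^\pm$ belong to $\{0,1\}$, so $u^\lambda=u^-=\chi_{E^1}$ on $\Omega_u$. By \eqref{eq:ext}, the right-hand side of \eqref{eq:PB} equals $L\,P(E)$. This proves (a).

The assertion on admissible measures follows from Lemma \ref{lem:adm}. If $\mu\in\PB(\Omega)$, then \eqref{eq:PB} with $\lambda\equiv\frac12$ and the boundedness of the trace operator give $\mu\in BV(\Omega)^*$. Conversely, if $\mu\in BV(\Omega)^*$, the Poincar\'e inequality on $C^\infty_c(\Omega)$ gives the inequality in \eqref{eq:test} for some $L$. As above, this implies (c), and therefore (a).
\end{proof}

\end{document}
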